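# A Short Proof of Equilibrium Selection in the Disagreement Mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

The Disagreement Mechanism of Kong and Schoenebeck elicits unverifiable information without knowing the agents' common prior. Their main theorem says that truth-telling is a strict equilibrium and, up to relabeling the signals, the best-paid symmetric one. It also says that this ranking is robust and extends approximately to asymmetric equilibria.

We derive the entire welfare comparison from one inequality, proved in about a page using Jensen and Cauchy–Schwarz. The argument also shows that (1) the condition on the mechanism's weights need not depend on the number of signals; (2) the robustness bound is linear rather than a cube root; and (3) for a large enough population, the ranking is exact for asymmetric equilibria too. We also correct the printed condition on the weights, which is inverted.

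## 1 Introduction

A platform that pays for ratings or survey answers usually cannot check them. Peer prediction [7] scores each answer against the answers of other people, so that honesty becomes an equilibrium. Honesty is seldom the only equilibrium, however, and the agents may earn more by coordinating on an uninformative one.

Kong and Schoenebeck [5] addressed this problem for a single question and an unknown prior. Their *Disagreement Mechanism* penalizes an agent whose prediction differs from that of a peer reporting the same signal. It also rewards the population when different reported signals come with different predictions. They proved that no symmetric equilibrium beats truth-telling, and that the only ties are the *permutation equilibria*, in which everyone relabels the signals in the same way. The mechanism is easy to describe, but its analysis is long.

**Our Contributions.** Let $n$ be the number of agents and $m$ the number of signals. Let $\alpha$ and $\beta$ be the weights of the prediction score and the penalty.

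1. We give a short, self-contained proof of all four parts of the main theorem of [5], for every strictly proper scoring rule and all mixed equilibria.

2. The proof improves each quantitative bound:

| | Proof in [5] | This paper |
|---|---|---|
| Admissible weights | $\beta/\alpha<1/(4m)$ | $\beta/\alpha<1/4$ |
| Closeness to a permutation, for a symmetric equilibrium within $\gamma$ of truth-telling | $O(\gamma^{1/3})$ | $O(\gamma)$ |
| Advantage $\gamma_2$ of any equilibrium over truth-telling | $O(m/\sqrt n)$ | $8/(n-1)$, and $0$ for large $n$ |
| Closeness to a permutation, for any equilibrium within $\gamma_2$ of truth-telling | $O((m^2/n)^{1/6})$ | $O(1/n)$ |

3. We repair two points in the statement. The theorem in [5] is printed with the hypothesis $\alpha/\beta<1/(4m)$, whereas its proof uses $\beta/\alpha<1/(4m)$. Also, the mechanism splits the agents into two groups, and the analysis needs this split to be hidden from them. The Appendix shows that the theorem is false without these corrections.

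**High Level Techniques.** As in [5], we compare the predictions that agents report with their *best predictions*, which they would report if there were no penalty. We then compare the best predictions with the truthful ones. The first comparison is an application of Jensen's inequality to the best-response condition. The second is an application of Cauchy–Schwarz.

**Technical Contributions.** The intermediate profile, the best-response identity (6), and the idea of applying convexity to that identity are due to [5]. Two changes shorten the rest.

1. We bound the effect of replacing one agent's prediction *pointwise*, uniformly in the other agent's prediction. This eliminates the multi-index sums of [5], which were the source of the factor $m$.

2. We apply Cauchy–Schwarz to the *common part* of the strategies that two agents face, keeping two terms merged. This one calculation replaces information monotonicity, its strictness criterion, the symmetrization lemma and the strong convexity estimate of [5]. Symmetric and asymmetric equilibria need no separate treatment.

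### 1.1 Related Work

Prelec's Bayesian Truth Serum [8] dispenses with knowledge of the prior by asking for a prediction along with a signal, but it needs a large population. Witkowski and Parkes [11] and Radanovic and Faltings [9] make truth-telling an equilibrium in small populations. The score $\nu$ below is the divergence-based truth serum of [9], found independently in [5], and our proof of Part 1 is the argument of those papers. Equilibrium selection has also been studied with a known prior [4] and with many questions [3, 6].

Schoenebeck and Yu [10] later designed different single-question mechanisms for three agents. Their proofs are short and show that truth-telling beats every non-permutation equilibrium, even for asymmetric priors. Those arguments use special properties of the logarithmic scoring rule, and do not concern the Disagreement Mechanism. We know of no proof of the present theorem other than that of Kong and Schoenebeck. Our references to [5] are to its arXiv version.

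The affinity $B$ below is Bhattacharyya's [2]. Its monotonicity under stochastic maps is classical [1], as is the Cauchy–Schwarz proof of that fact, which we adapt.

## 2 Preliminaries, Background, and Notation

### 2.1 Prior Assumptions

There are $n\ge3$ agents and a set $\Sigma$ of $m\ge2$ signals. Agent $i$ privately observes $\sigma_i\in\Sigma$. The joint law of the signals is known to the agents but not to the mechanism. As in [5], we assume that it is *SNIFE*:

- **Symmetric:** the law of $(\sigma_i,\sigma_j)$ is the same for all $i\ne j$. We call it the *pair law*, and write $q_s$ for the law of $\sigma_j$ given $\sigma_i=s$.
- **Non-zero:** the pair law has full support.
- **Informative:** $q_s\ne q_t$ whenever $s\ne t$.
- **Fine-grained:** for $u\ne v$, the ratio $q_s(u)/q_s(v)$ is not constant in $s$.
- **Ensemble:** the pair law stays fixed as $n$ varies.

### 2.2 Game Setting and Equilibrium Concepts

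A *report* is a pair $(a,p)\in\Sigma\times\Delta_\Sigma$, consisting of a *label* and a *prediction*. A strategy assigns a distribution over reports to each signal, and agents randomize independently. A profile is *symmetric* if all agents use the same strategy.

A profile is a (Bayesian Nash) *equilibrium* if each agent's report almost surely maximizes her expected payment given her signal. It is *strict* if the maximizer is always unique. The *welfare* $W$ of a profile is the expected payment per agent.

Let $\theta_i(a,s)$ be the probability that agent $i$ reports label $a$ on signal $s$, so each column of $\theta_i$ sums to 1. Put
$$\bar\theta=\frac1n\sum_j\theta_j,\qquad \theta_{-i}=\frac1{n-1}\sum_{j\ne i}\theta_j .$$
Given that agent $i$ has signal $s$, the label of a random peer has law $\theta_{-i}q_s$. This is her *best prediction*.

### 2.3 Special Strategy Profiles

We identify a permutation $\pi$ of $\Sigma$ with its matrix. In the *permutation profile* $\pi$, every agent with signal $s$ reports $(\pi(s),\pi q_s)$. *Truth-telling* is the case of the identity, and $W^*$ denotes its welfare.

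Following [5], a profile is *$t$-close to a permutation* if no row of $\bar\theta$ has two entries exceeding $t$. The least such $t$ is
$$\tau=\max_{a}\ \max_{u\ne v}\ \min\{\bar\theta(a,u),\bar\theta(a,v)\}.$$
If $\tau=0$, then each row has at most one non-zero entry and each column has at least one, so $\bar\theta$ is a permutation matrix.

### 2.4 Hellinger Divergence

For $x,y\in\Delta_\Sigma$, the affinity and the Hellinger divergence are
$$B(x,y)=\sum_w\sqrt{x_wy_w},\qquad D^*(x,y)=\|\sqrt x-\sqrt y\|_2^2=2-2B(x,y).$$
The affinity is concave in each argument. We use Cauchy–Schwarz in two forms:
$$B(x,y)-B(x',y)=\langle\sqrt x-\sqrt{x'},\sqrt y\rangle\le\sqrt{D^*(x,x')},\tag{1}$$
$$\sqrt{\Big(\sum_k\xi_k\Big)\Big(\sum_k\zeta_k\Big)}\ \ge\ \sum_k\sqrt{\xi_k\zeta_k}\qquad(\xi_k,\zeta_k\ge0).\tag{2}$$

Merging two signals $u\ne v$ raises the affinity by
$$G_{uv}(x,y)=\sqrt{(x_u+x_v)(y_u+y_v)}-\sqrt{x_uy_u}-\sqrt{x_vy_v}.$$
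By (2), $G_{uv}\ge0$ and $B+G_{uv}\le1$. Moreover, $G_{uv}(x,y)=0$ only if $x_uy_v=x_vy_u$. Since the prior is non-zero and fine-grained,
$$\kappa:=2\min_{u\ne v}\ \mathbb E\,G_{uv}(q_{\sigma_1},q_{\sigma_2})>0.$$
This constant depends only on the pair law.

### 2.5 Proper Scoring Rules

Fix a strictly proper scoring rule $PS$, and write $PS(x,p)=\sum_a x_aPS(a,p)$ for any non-negative vector $x$. Strict properness means that, for $x\ne0$, the unique maximizer of $p\mapsto PS(x,p)$ is $x/\|x\|_1$. We consider profiles whose expected scores are finite, so that welfare is defined.

## 3 The Disagreement Mechanism

Fix $\alpha,\beta>0$ and put $\lambda=\beta/\alpha$. For reports $r=(a,p)$ and $r'=(a',p')$, define
$$\nu(r,r')=\alpha\,PS(a',p)-\beta\,\mathbf 1[a=a']\,\big(PS(p',p')-PS(p',p)\big),$$
$$\mathrm{score}_C(r,r')=\begin{cases}D^*(p,p')&\text{if }a\ne a',\\ -\sqrt{D^*(p,p')}&\text{if }a=a'.\end{cases}$$

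**The mechanism [5].** Each agent $i$ submits a report $r_i$.

1. The agents are then split uniformly at random into two non-empty groups of prescribed sizes. Agent $i$ scores $\nu(r_i,r_j)$ against a uniformly random other member $j$ of her group, or $0$ if she is alone. Each group's total score is charged in equal shares to the other group.
2. Agent $i$ also receives the bonus $\mathrm{score}_C(r_j,r_k)$, for a uniformly random pair of distinct agents $j,k\ne i$.

**Claim 3.1.** *Each agent's best responses are those that maximize her expected $\nu$ against a uniformly random other agent. The welfare is the expected $\mathrm{score}_C$ of a uniformly random pair of distinct agents.*

*Proof.* An agent's charge and bonus do not depend on her report. Since $n\ge3$, she has a partner with positive probability. That partner is uniform among the other agents, independently of all signals and reports. In the sum of all payments, the charges cancel the scores and only the bonuses remain. ∎

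**Theorem 3.2 (Main Theorem).** *Let the prior be SNIFE, let $n\ge3$, and let $\beta/\alpha<1/4$. Then:*

1. *Truth-telling, and every other permutation profile, is a strict equilibrium.*
2. *Every permutation profile has welfare $W^*$. Every other symmetric equilibrium has welfare less than $W^*$.*
3. *A symmetric equilibrium with $W\ge W^*-\gamma$ is $(\gamma/\kappa)$-close to a permutation.*
4. *Every equilibrium has $W\le W^*+\frac8{n-1}$. If $W\ge W^*-\gamma$, it is $\frac1\kappa\big(\gamma+\frac8{n-1}\big)$-close to a permutation.*

In the terminology of [5], the four parts say that the mechanism is truthful and that truth-telling is symmetric-quasi-focal, robust-symmetric-quasi-focal and robust-approximate-quasi-focal. Since $\tau\le1$, our linear bounds imply the original rates. Appendix A.3 recovers the explicit constants of [5] as well.

*Proof of Part 1.* Suppose the other agents play the permutation profile $\pi$. An agent with signal $s$ who reports $(\pi(t),p)$ has expected score
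$$\alpha\,PS(\pi q_s,p)-\beta\,q_s(t)\big(PS(\pi q_t,\pi q_t)-PS(\pi q_t,p)\big).$$
The first term is maximized only at $p=\pi q_s$. The subtracted term is non-negative and, as $q_s(t)>0$, vanishes only at $p=\pi q_t$. Because the prior is informative, both happen exactly when $t=s$ and $p=\pi q_s$. ∎

## 4 Showing Properties of Equilibrium

Fix a profile and draw a uniformly random ordered pair $(J,K)$ of distinct agents. Let $S,S'$ be their signals, $(A,P),(A',P')$ their reports, and
$$b=\theta_{-J}\,q_S,\qquad b'=\theta_{-K}\,q_{S'}$$
their best predictions. Put $Z=\mathbf 1[A=A']$. We measure *inconsistency* and *asymmetry* by
$$I=\mathbb E\big[Z\sqrt{D^*(P,P')}\big],\qquad \delta=\mathbb E\,\|\theta_J-\bar\theta\|,$$
where $\|\cdot\|$ is the largest $\ell_1$-norm of a column. Always $\delta\le2$, and $\delta=0$ for a symmetric profile.

By Claim 3.1,
$$W=\mathbb E\big[(1-Z)D^*(P,P')\big]-I\ \le\ 2-2\,\mathbb E B(P,P')-I.\tag{3}$$
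In a permutation profile, equal labels come with equal predictions, and relabeling preserves $D^*$. Every such profile therefore has welfare
$$W^*=2-2\,\mathbb E B(q_S,q_{S'}).\tag{4}$$

### 4.1 Proof for Main Theorem

**Lemma 4.1 (Main Lemma).** *Every equilibrium satisfies*
$$W+(1-4\lambda)\,I+\kappa\,\tau\ \le\ W^*+\frac{4\delta}{n-1}.\tag{5}$$
*If $I=0$, then $P=b$ almost surely.*

We prove the lemma in Section 4.2. When $\lambda<1/4$, the second and third terms on the left are non-negative, and the theorem follows directly.

*Proof of Part 2.* The first assertion is (4). If a symmetric equilibrium has $W\ge W^*$, then (5) with $\delta=0$ forces $I=\tau=0$. So all the $\theta_i$ equal one permutation matrix $\pi$, and $P=b=\pi q_S$ almost surely. This is the permutation profile $\pi$. ∎

*Proof of Part 3.* With $\delta=0$, inequality (5) gives $\kappa\tau\le W^*-W\le\gamma$. ∎

*Proof of Part 4.* With $\delta\le2$, inequality (5) gives $0\le\kappa\tau\le W^*-W+\frac8{n-1}$. ∎

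### 4.2 Proof for Main Lemma

We bound $\mathbb E B(b,b')$ from above and from below.

**Step 1: best predictions against reported predictions.** Let $X=(J,S,A,P)$. Given $X$, the report $(A',P')$ has exactly the law that agent $J$ faces when she chooses her report. If she keeps her label and predicts $p$, her expected score is
$$\alpha\,PS\big(b+\lambda\,\mathbb E[ZP'\mid X],\ p\big)$$
plus a term that does not depend on $p$. In equilibrium $P$ is the maximizer, so almost surely
$$\big(1+\lambda\,\mathbb E[Z\mid X]\big)\,P=b+\lambda\,\mathbb E[ZP'\mid X].\tag{6}$$
If $I=0$, then $ZP'=ZP$ almost surely and (6) reduces to $P=b$. This is the second assertion of the lemma.

In general, (6) expresses $P$ as a weighted average of $b$ and the predictions of peers with the same label. For any $y\in\Delta_\Sigma$, Jensen's inequality for the concave function $B(\cdot,y)$ gives
$$\big(1+\lambda\,\mathbb E[Z\mid X]\big)\,B(P,y)\ \ge\ B(b,y)+\lambda\,\mathbb E[Z\,B(P',y)\mid X].$$
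Rearranging and applying (1),
$$B(b,y)-B(P,y)\ \le\ \lambda h,\qquad\text{where } h=\mathbb E\big[Z\sqrt{D^*(P,P')}\,\big|\,X\big].$$

Whenever (6) holds, this bound holds for all $y$ simultaneously, so we may substitute a random $y$. The same bound holds for agent $K$, with the corresponding quantity $h'$. Hence
$$B(b,b')\le B(P,b')+\lambda h\le B(P,P')+\lambda h+\lambda h'.$$
Since $\mathbb Eh=\mathbb Eh'=I$,
$$\mathbb E B(b,b')\ \le\ \mathbb E B(P,P')+2\lambda I.\tag{7}$$

**Step 2: best predictions against truthful predictions.** Let $M$ be the entrywise minimum of $\theta_{-J}$ and $\theta_{-K}$, and put
$$\epsilon=\|\theta_{-J}-\bar\theta\|+\|\theta_{-K}-\bar\theta\|.$$
Since $\theta_{-i}-\bar\theta=(\bar\theta-\theta_i)/(n-1)$, we have $\mathbb E\epsilon=2\delta/(n-1)$.

Entrywise, $M\ge\bar\theta-|\theta_{-J}-\bar\theta|-|\theta_{-K}-\bar\theta|$. So every column of $M$ sums to at least $1-\epsilon$, and no entry of $M$ is more than $\epsilon$ below the corresponding entry of $\bar\theta$.

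Fix a row $a$ and columns $u\ne v$ that attain the maximum defining $\tau$. Then
$$\mu:=\min\{M(a,u),M(a,v)\}\ge\tau-\epsilon.$$
Subtract $\mu$ from these two entries of $M$ to obtain a non-negative matrix $N$. Write $x=q_S$ and $y=q_{S'}$, and let $e_a$ be the unit vector at $a$. Coordinatewise,
$$b\ \ge\ Mx=Nx+\mu(x_u+x_v)\,e_a,\qquad b'\ \ge\ My=Ny+\mu(y_u+y_v)\,e_a .$$
Applying (2) in each coordinate and summing,
$$\begin{aligned}
B(b,b')&\ \ge\ \sum_{c,w}N(c,w)\sqrt{x_wy_w}+\mu\sqrt{(x_u+x_v)(y_u+y_v)}\\
&\ =\ \sum_{c,w}M(c,w)\sqrt{x_wy_w}+\mu\,G_{uv}(x,y)\\
&\ \ge\ (1-\epsilon)B(x,y)+(\tau-\epsilon)\,G_{uv}(x,y)\\
&\ \ge\ B(x,y)+\tau\,G_{uv}(x,y)-\epsilon,
\end{aligned}$$
where the last line uses $B+G_{uv}\le1$. Taking expectations,
$$\mathbb E B(b,b')\ \ge\ \mathbb E B(q_S,q_{S'})+\frac{\kappa\tau}2-\frac{2\delta}{n-1}.\tag{8}$$

**Combining the steps.** By (3) and (7), and then by (8) and (4),
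$$W+(1-4\lambda)I\ \le\ 2-2\,\mathbb E B(b,b')\ \le\ W^*-\kappa\tau+\frac{4\delta}{n-1}.\qquad ∎$$

### 4.3 Exact Selection in Large Populations

The proof of Theorem 3.2 is complete. The Main Lemma also yields the property that [5] calls *quasi-focal*, provided the population is large.

**Corollary 4.2.** *If $\beta/\alpha<1/4$ and $n>1+16m^2/\kappa$, then every equilibrium that is not a permutation profile has welfare less than $W^*$.*

*Proof.* Mark one largest entry in each row of $\bar\theta$. The unmarked entries sum to at most $m^2\tau$. All entries together sum to $m$, so the amounts by which the $m$ marked entries fall short of 1 also sum to at most $m^2\tau$.

A random variable $U\in[0,1]$ with mean $t$ satisfies $\mathbb E|U-t|\le2\min\{t,1-t\}$. Applying this to each entry of $\theta_J$ gives $\delta\le4m^2\tau$. By (5), $W\ge W^*$ now forces $I=\tau=0$, and hence $\delta=0$. We conclude as in Part 2. ∎

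Welfare is defined in [5] as a sum over agents but estimated per agent, and we have followed the estimates. The original asymptotic rates hold for the sum as well. Indeed, the total advantage $n(W-W^*)$ is always at most 12, and by Corollary 4.2 it is non-positive for large $n$. A total shortfall of at most $\gamma$ implies a per-agent shortfall of at most $\gamma$, so the closeness bounds also apply.

## 5 Conclusion

Inequality (5) accounts for all the welfare guarantees of the Disagreement Mechanism. An equilibrium loses welfare in proportion to its inconsistency and to its distance from a permutation. It can regain welfare only through asymmetry, whose effect is divided by $n-1$. Appendix A.1 shows that some upper bound on $\beta/\alpha$ is necessary. We have not determined the best one.

## References

[1] S. M. Ali and S. D. Silvey. A general class of coefficients of divergence of one distribution from another. *Journal of the Royal Statistical Society B* 28, 1966.

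[2] A. Bhattacharyya. On a measure of divergence between two statistical populations defined by their probability distributions. *Bulletin of the Calcutta Mathematical Society* 35, 1943.

[3] A. Dasgupta and A. Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. *WWW*, 2013.

[4] Y. Kong, K. Ligett and G. Schoenebeck. Putting peer prediction under the micro(economic)scope and making truth-telling focal. *WINE*, 2016. arXiv:1603.07319.

[5] Y. Kong and G. Schoenebeck. Equilibrium selection in information elicitation without verification via information monotonicity. arXiv:1603.07751, 2016. Conference version: *ITCS*, LIPIcs 94, 13:1–13:20, 2018.

[6] Y. Kong and G. Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. *ACM Transactions on Economics and Computation* 7(1), 2019. arXiv:1605.01021.

[7] N. Miller, P. Resnick and R. Zeckhauser. Eliciting informative feedback: the peer-prediction method. *Management Science* 51, 2005.

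[8] D. Prelec. A Bayesian truth serum for subjective data. *Science* 306, 2004.

[9] G. Radanovic and B. Faltings. Incentives for truthful information elicitation of continuous signals. *AAAI*, 2014.

[10] G. Schoenebeck and F.-Y. Yu. Two strongly truthful mechanisms for three heterogeneous agents answering one question. *ACM Transactions on Economics and Computation* 10(4). doi:10.1145/3565560.

[11] J. Witkowski and D. C. Parkes. A robust Bayesian truth serum for small populations. *AAAI*, 2012.

## Appendix

Nothing here is used in the proof of Theorem 3.2. These sections relate our statement to the one printed in [5].

### A.1 The Condition on the Weights

The proof in [5, Section 5.3] requires $2m\beta/\alpha<1/2$. The printed hypothesis $\alpha/\beta<1/(4m)$ instead allows arbitrarily large $\lambda$. We show that Part 2 then fails, for every $n\ge3$.

Take $\Sigma=\{1,2,3\}$ and the quadratic rule $PS(a,p)=2p_a-\|p\|_2^2$, for which $PS(x,x)-PS(x,p)=\|x-p\|_2^2$. For small $\eta>0$, let the pair law be proportional to
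$$\begin{pmatrix}3&\eta&1\\ \eta&4&\eta\\ 1&\eta&3\end{pmatrix}.$$
This matrix is a non-negative combination of the matrices $e_se_s^{\top}$ and $(e_s+e_t)(e_s+e_t)^{\top}$. It therefore comes from a mixture of i.i.d. signals and is realizable for every $n$. It is also positive and non-singular, so the prior is SNIFE.

Put $t_s=q_s(3)$ and $\bar t=\Pr[S'=3\mid S\ne3]$. As $\eta\to0$,
$$(t_1,t_2,t_3,\bar t\,)\to(\tfrac14,0,\tfrac34,\tfrac18).$$
Write $\ell(z)=(1-z,z/2,z/2)$, and consider the following symmetric profile.

- On signal 3, report label 2 or 3 with equal probability, and predict $\ell(t_3)$.
- On signal $s\in\{1,2\}$, report label 1 and predict $\ell(z_s)$, where
$$t_1-z_1=\lambda q_1(2)(z_1-z_2),\qquad t_2-z_2=\lambda q_2(1)(z_2-z_1).$$

The best prediction on signal $s$ is $\ell(t_s)$, and the two equations are (6). Thus $\ell(z_s)$ is the optimal prediction to accompany label 1. Solving gives
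$$z_1-z_2=\frac{t_1-t_2}{1+\lambda q_1(2)+\lambda q_2(1)}.$$
Both $z_s$ lie between $t_2$ and $t_1$, and their prior-weighted mean is $\bar t$. For fixed $\eta$ and $\lambda\to\infty$, we therefore have $z_s\to\bar t$ and $\lambda(z_1-z_2)^2\to0$.

*The profile is an equilibrium.* Measure an agent's loss as the shortfall of her expected score from $\alpha PS(b,b)$, in units of $3\alpha/2$. An agent with signal 3 loses nothing. An agent with signal $s\in\{1,2\}$ loses
$$(t_s-z_s)^2+\lambda q_s(3-s)(z_1-z_2)^2\ \longrightarrow\ (t_s-\bar t\,)^2 .$$
If she switches to label 2 or 3, her least possible loss is
$$\frac{\lambda t_s}{2+\lambda t_s}(t_s-t_3)^2\ \longrightarrow\ (t_s-t_3)^2 .$$
For small $\eta$ the second limit is strictly larger. So the profile is an equilibrium for all large $\lambda$.

*It beats truth-telling.* Let $\lambda\to\infty$ and then $\eta\to0$. Only the signal pairs $(1,3)$ and $(3,1)$ contribute in the limit, and their total probability tends to $1/6$. Thus
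$$6W\to D^*\big(\ell(\tfrac18),\ell(\tfrac34)\big)=2-\frac{\sqrt3+\sqrt7}{2\sqrt2}>0.45,\qquad 6W^*\to2-\sqrt3<0.27 .$$
Hence $W>W^*$ for small $\eta$ and all sufficiently large $\lambda$.

### A.2 The Split into Groups

The description in [5] does not say how the groups are chosen, but its analysis treats an agent's partner as uniform among all other agents. A hidden random split ensures this. A public split into groups of size at least two gives the same incentives in symmetric profiles, so Parts 1–3 hold in that case too.

Part 4 fails for a public split. Suppose the groups are two known halves, one always reporting $(1,e_1)$ and the other $(2,e_2)$. Every agent predicts her partner perfectly and pays no penalty, so this is an equilibrium. Its welfare is $n/(n-1)>1$. However, for the binary pair law $\frac18\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$, we have $W^*\le2\Pr[S\ne S']=1/2$.

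### A.3 The Explicit Constants

Let $f(r)=(\sqrt r-1)^2$. The bounds in [5] use
$$c_1=\min_{s,u}q_s(u),\qquad c_2=\min_{s,t}\Pr[S=s,S'=t],$$
$$c_3=\min_{u\ne v}\max_{s,t}\Big(\frac{q_s(u)}{q_t(u)}-\frac{q_s(v)}{q_t(v)}\Big)^2,\qquad c_4=\min_{s,t,u}f''\Big(\frac{q_s(u)}{q_t(u)}\Big).$$
We check that $\kappa\ge c:=c_1^3c_2c_3c_4$.

Given $u\ne v$, choose $s,t$ attaining the inner maximum in $c_3$. Put $x=q_s$, $y=q_t$, $r=x_u/y_u$ and $r'=x_v/y_v$. Since $f''$ is monotone, it is at least $c_4$ between $r$ and $r'$. Therefore
$$\begin{aligned}2G_{uv}(x,y)&=y_uf(r)+y_vf(r')-(y_u+y_v)\,f\Big(\frac{y_ur+y_vr'}{y_u+y_v}\Big)\\ &\ge\frac{c_4}2\,\frac{y_uy_v}{y_u+y_v}\,(r-r')^2\ \ge\ \frac{c_1c_3c_4}4 .\end{aligned}$$
The pair $(s,t)$ has probability at least $c_2$, and $c_1\le1/2$. Thus $\kappa\ge c_1c_2c_3c_4/4\ge c$.

Since $\tau^3\le\tau$, Part 3 gives $\tau\le(\gamma_1/c)^{1/3}$ for a symmetric equilibrium within $\gamma_1$ of truth-telling. Taking $\gamma_2=4\sqrt2\,m/\sqrt n\ge8/(n-1)$, Part 4 gives $W\le W^*+\gamma_2$ for every equilibrium. For an equilibrium within $\gamma_2$ of truth-telling, it also gives
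$$\tau^6\le(2\gamma_2/c)^2=\frac{128\,m^2}{n\,c^2}.$$
These are the explicit bounds stated in [5].
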